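\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}

\title{Near-Optimal Private Mediators for\\ Coarse Correlated Equilibria in Large Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private mediator recommends an equilibrium without revealing any player's preferences to the others. We study this task in games with $n$ players and $k$ actions each, where no player can change another's utility by more than $\gamma$. The known efficient mediators for general games, due to Kearns, Pai, Roth and Ullman, have error polynomial in $k$. Their alternative with logarithmic dependence on $k$ needs exponential time and a bounded set of types. We remove both restrictions for \emph{coarse correlated equilibria (CCE)}. We give an efficient $(\varepsilon,\delta)$-jointly differentially private mediator, for arbitrary types, whose error is $\gamma\sqrt n/\varepsilon$ up to polylogarithmic factors. A lower bound shows that this is optimal, up to those factors, for every $\gamma$ and every small constant $\varepsilon$. The proof uses privacy twice: it protects the players, and it makes each player's opponents behave almost like an oblivious adversary. For \emph{correlated equilibria (CE)} the same method improves the best efficient bound. When $\gamma=1/n$, the error drops from $\widetilde O(k^{3/2}/\sqrt n)$ to $\widetilde O(\min\{k/\sqrt n,(k/n)^{1/3}\})$, and it can be made to vanish whenever $\log k=n^{o(1)}$.
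\end{abstract}

\section{Introduction}

Players who do not know each other's preferences may need help to reach an equilibrium. A \emph{mediator} can provide it: the mediator collects the utility functions, computes a correlated equilibrium~\cite{Aum74}, and tells each player what to do. The recommendations, however, may disclose what was collected. This is a concern in itself. It also gives a player a reason to stay away, since her participation changes what the others are told.

Kearns, Pai, Roth and Ullman~\cite{KPRU14} addressed both problems in \emph{large games}, in which any one player affects the utility of any other by at most a small amount $\gamma$. The standard case is $\gamma=1/n$, where $n$ is the number of players. They introduced \emph{joint differential privacy}, which asks that the recommendations to all players but one be insensitive to the utility function of the remaining player. They then showed that approximate equilibria can be computed under this constraint, and that this makes participation approximately optimal (see also~\cite{KPRRU15}).

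Their efficient mediator simulates no-regret learning and adds noise to the utility of each of the $k$ actions in each round. The resulting error is $\widetilde O(\gamma\sqrt{nk}/\varepsilon)$ for coarse correlated equilibria (CCE) and $\widetilde O(\gamma k^{3/2}\sqrt n/\varepsilon)$ for correlated equilibria (CE), where $\varepsilon$ is the privacy parameter. For $\gamma=1/n$ these bounds are vacuous once $k$ exceeds $n$ and $n^{1/3}$, respectively. Their second mediator is based on the median mechanism and has error $\widetilde O(\gamma\sqrt n/\varepsilon)$, which nearly matches their lower bound for $\gamma=1/n$. But it takes exponential time, and its error contains a power of the logarithm of the number of possible utility functions. For unrestricted utilities that logarithm is itself exponential in $n$. These results leave a basic question open.

\begin{quote}
\centering
\emph{Can an efficient private mediator attain the optimal error in every large game, without a polynomial loss in the number of actions?}
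\end{quote}

We show that it can for CCE. For CE we reduce the loss substantially, but we do not determine the optimal error.

\subsection{Contributions}

All our upper bounds are expressed through the quantity
\begin{equation}\label{eq:theta}
\theta:=\frac{\gamma\sqrt{n\log(e/\delta)}}{\varepsilon},
\end{equation}
and they assume $\theta\le 1/2$. A mediator is \emph{efficient} if its running time, given oracle access to the utilities, is polynomial in $n$, $k$ and $1/\theta$. Note that $1/\theta\le1/\gamma$. Our main result is the following.

\begin{theorem}\label{thm:cce}
There is an efficient $(\varepsilon,\delta)$-jointly differentially private mediator such that, in every $\gamma$-large game with $n$ players and $k$ actions, the distribution of its recommendations is an $\alpha$-CCE with
\[
\alpha=O\big(\theta\log^{11/2}(k/\theta)\big).
\]
\end{theorem}

This saves a factor of $\sqrt k$, up to logarithms, over the efficient mediator of~\cite{KPRU14}. Unlike their inefficient mediator, it puts no bound on the number of types. We also prove a lower bound for all values of $\gamma$.

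\begin{theorem}\label{thm:lower}
Let $n,k\ge2$ and $\varepsilon+\delta\le1/4$. Suppose that an $(\varepsilon,\delta)$-jointly differentially private mediator, efficient or not, yields an $\alpha$-CCE in every $\gamma$-large game with $n$ players and $k$ actions. Then $\alpha=\Omega(\min\{\gamma\sqrt n,1\})$.
\end{theorem}

So for a small constant $\varepsilon$, the optimal error for CCE is $\min\{\gamma\sqrt n,1\}$ up to polylogarithmic factors.

Theorem~\ref{thm:cce} has two ingredients. The first is a general reduction (Theorem~\ref{thm:template}). We assign to each online learner a \emph{leakage}, which measures how much its behavior changes when all utilities in all rounds are slightly perturbed. If the leakage is at most about $\theta^{-2}$, then self-play is jointly private. The main point is that it then suffices to bound regret against an \emph{oblivious} adversary. The opponents in a game are adaptive, but the same privacy bound prevents them from adapting to the random choices of any single player.

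The second ingredient is a learner with regret $\widetilde O(\sqrt T)$ against oblivious adversaries and leakage $\widetilde O(T)$ over $T$ rounds. For comparison, adding noise to every utility gives leakage $kT$, and sampling from exponential weights gives $\widetilde O(T^2)$. Our learner follows only polylogarithmically many actions at a time, and it resamples them on a hierarchy of time scales.

The reduction applies to any class of deviations, and it gives three bounds for CE.

\begin{theorem}\label{thm:ce}
There is an efficient $(\varepsilon,\delta)$-jointly differentially private mediator such that, in every $\gamma$-large game with $n$ players and $k$ actions, the distribution of its recommendations is an $\alpha$-CE with
\[
\alpha=O\left(\min\left\{(\theta\sqrt k)^{2/3}\log^{9/2}(k/\theta),\;\; \theta k\log^{1/2}(k/\theta),\;\; \frac{\log\log(k/\theta)}{\log(1/\theta)}\right\}\right).
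\]
\end{theorem}

The first bound needs a new reduction from swap regret to external regret, one that keeps the inputs of the component learners oblivious. The other two follow by computing the leakage of known algorithms. Table~\ref{tab:results} compares the guarantees.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & CCE error & CE error & CE error vanishes if\\
\midrule
Efficient mediator of~\cite{KPRU14} & $\sqrt{k/n}$ & $k^{3/2}/\sqrt n$ & $k\le n^{1/3-\Omega(1)}$\\
This paper & $1/\sqrt n$ & $\min\{k/\sqrt n,(k/n)^{1/3}\}$ & $\log k=n^{o(1)}$\\
Lower bound & $1/\sqrt n$ & $1/\sqrt n$ & \\
\bottomrule
\end{tabular}
\caption{Errors for $\gamma=1/n$, small constant $\varepsilon$ and $\delta=1/\mathrm{poly}(n)$, omitting polylogarithmic factors.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

Private mediators have also been designed for structured classes, including congestion games~\cite{RR14,KPRRU15} and aggregative games~\cite{CKRW15}. Those algorithms rely on a low-dimensional summary of play, which a general large game need not have. Liu, Farina and Ozdaglar~\cite{LFO25} study private equilibrium finding in polymatrix games under a different privacy model.

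Private prediction from experts has been studied extensively; see, e.g.,~\cite{AFKT23}. The closest work to our learner is the recent preprint~\cite{Few26}. It shows that following a few experts at a time suffices against oblivious adversaries, and it obtains $\varepsilon$-differential privacy with expected regret $\widetilde O(\sqrt T+1/\varepsilon)$. We claim no priority for the principle that few experts suffice. In that literature neighboring inputs differ arbitrarily in one round, whereas ours differ slightly in every round. A learner like ours could plausibly be derived from~\cite{Few26}. We give a short direct construction because our reduction needs a high-probability regret bound and a draw-by-draw account of privacy. Its recursion over time scales, with truncated gains relative to a baseline, follows the bootstrapping idea of Peng and Zhang~\cite{PZ23}; see also~\cite{PR23}.

Using privacy to transfer guarantees from fixed inputs to adaptive ones is an idea from adaptive data analysis~\cite{DFHPRR15} and robust streaming~\cite{HKMMS20}. Pai, Roth and Ullman~\cite{PRU14} use privacy to limit how players can react to one another in repeated games. Our reduction applies this idea to the random seed of one player, and needs no noise beyond what privacy already requires.

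For swap regret we use the algorithm of Blum and Mansour~\cite{BM07} and the multi-scale algorithm of Dagan, Daskalakis, Fishelson and Golowich~\cite{DDFG24} and Peng and Rubinstein~\cite{PR24}. Our layered construction replaces a fixed point by an average of iterates, as in the expected fixed points of Zhang, Anagnostides, Farina and Sandholm~\cite{ZAFS24}. It differs in that each iterate has its own independent learners. Our lower bound follows the approach of~\cite{KPRU14}, which embeds a reconstruction attack~\cite{DN03} in a game, and it uses Hadamard queries as in~\cite{DY08}.

\section{Preliminaries}

This section defines large games, private mediators and regret.

\paragraph{Conventions.}
We take $n,k\ge2$, $\gamma,\varepsilon\in(0,1]$ and $\delta\in(0,1)$. Logarithms are natural. The notation $O(\cdot)$ hides absolute constants, and $\widetilde O(\cdot)$ also hides polylogarithmic factors. Superscripts $t$ index rounds. Running times count utility evaluations, real arithmetic operations and random draws. With $\theta\le1/2$ as in~\eqref{eq:theta}, we fix
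\begin{equation}\label{eq:params}
B:=\frac1{4\theta^2}=\frac{\varepsilon^2}{4n\gamma^2\log(e/\delta)},\qquad
\Lambda:=\lceil 24+\log k+4\log B\rceil,\qquad m:=36\Lambda^2 .
\end{equation}
Then $B\ge1$ and $\Lambda=O(\log(k/\theta))$. Moreover,
\begin{equation}\label{eq:numerics}
e^{-\Lambda/2}\le B^{-2}\qquad\text{and}\qquad 2(m+2)\le e^{\Lambda/2}.
\end{equation}

\subsection{Large Games and Private Mediators}

Each player $i\in[n]$ has action set $[k]$. Her \emph{type} is her utility function $u_i:[k]^n\to[0,1]$. The game $u=(u_1,\dots,u_n)$ is \emph{$\gamma$-large} if
\[
|u_i(a)-u_i(a_j',a_{-j})|\le\gamma\qquad\text{for all } i\ne j,\ a\in[k]^n,\ a'_j\in[k].
\]
The effect of a player's own action on her utility is not restricted.

\begin{definition}[Equilibria]
Let $\Phi$ be a set of maps $[k]\to[k]$. A distribution $\mu$ on $[k]^n$ is an \emph{$\alpha$-approximate $\Phi$-equilibrium} if
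\[
\E_{a\sim\mu}\big[u_i(\phi(a_i),a_{-i})-u_i(a)\big]\le\alpha\qquad\text{for all } i\in[n],\ \phi\in\Phi .
\]
It is an \emph{$\alpha$-CCE} if this holds for the constant maps, and an \emph{$\alpha$-CE} if it holds for all maps.
\end{definition}

A \emph{mediator} is a randomized algorithm $\cM$ that maps a $\gamma$-large game $u$ to a profile $\cM(u)\in[k]^n$. Player $i$ sees only the $i$th coordinate. The mediator has \emph{error} $\alpha$ if, for every $u$, the distribution of $\cM(u)$ is an $\alpha$-approximate equilibrium of $u$.

\begin{definition}[Joint Differential Privacy~\cite{KPRU14}]
A mediator is \emph{$(\varepsilon,\delta)$-jointly differentially private} if, for every player $j$, all $\gamma$-large games $u,u'$ that differ only in the type of $j$, and every $S\subseteq[k]^{n-1}$,
\[
\Pr[\cM(u)_{-j}\in S]\le e^{\varepsilon}\Pr[\cM(u')_{-j}\in S]+\delta .
\]
\end{definition}

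The \emph{trivial mediator} recommends action $1$ to everyone. It is private and has error at most $1$.

\subsection{Online Learning and Regret}

A \emph{learner} with horizon $T$ outputs an action $a^t\in[k]$ in each round $t\le T$, and then receives a utility vector $g^t\in[0,1]^k$. Its regret against a map $\phi:[k]\to[k]$ is
\[
\Reg(\phi):=\sum_{t=1}^T\big(g^t(\phi(a^t))-g^t(a^t)\big).
\]
The maximum over constant maps is the \emph{external regret}. The maximum over all maps is the \emph{swap regret}.

\begin{definition}[Oblivious Accuracy]
A learner is \emph{$(\alpha,\beta)$-accurate for $\Phi$} if $\Pr[\Reg(\phi)>\alpha T]\le\beta$ for every $\phi\in\Phi$ and every sequence $g^1,\dots,g^T$ fixed in advance.
\end{definition}

The \emph{Hedge} algorithm on $N$ experts, with rate $\eta$ and gain vectors $y^1,y^2,\dots$, uses in round $t$ the distribution $x^t(r)\propto\exp(\eta\sum_{\tau<t}y^\tau(r))$. We need its standard guarantee (see~\cite[Theorem 2.2]{CL06}), in a form that allows the range of the gains to vary.

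\begin{lemma}\label{lem:hedge}
If $y^t\in[0,b_t]^N$ for $t\le L$, then for every expert $r$,
\[
\sum_{t=1}^L\big(y^t(r)-\langle x^t,y^t\rangle\big)\le\frac{\log N}{\eta}+\frac\eta8\sum_{t=1}^L b_t^2 .
\]
In particular, if all $b_t=1$ and $\eta=\sqrt{8\log(N)/L}$, the right side equals $\sqrt{L\log(N)/2}$.
\end{lemma}

A \emph{noisy bit} for a value $v\in[0,1]$ is a Bernoulli variable with mean $(1+v)/3$. Regret with respect to noisy bits controls the true regret.

\begin{lemma}\label{lem:bits}
Fix $v^1,\dots,v^L\in[0,1]^N$ and $\phi:[N]\to[N]$. In round $t$, let $x^t$ be a distribution determined by the earlier rounds. Draw $r^t\sim x^t$ and, independently, a noisy bit $Y^t(r)$ for each $v^t(r)$. With probability at least $1-e^{-\Lambda}$,
\[
\sum_{t=1}^L\big(v^t(\phi(r^t))-v^t(r^t)\big)\le 3\sum_{t=1}^L\sum_{r}x^t(r)\big(Y^t(\phi(r))-Y^t(r)\big)+\sqrt{32\Lambda L}.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}.

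\section{Private Equilibria from Oblivious Learning}\label{sec:template}

We now give the reduction from private equilibrium computation to online learning. Sections~\ref{sec:cce} and~\ref{sec:ce} apply it to CCE and CE.

We consider learners whose behavior depends on the utilities only through random \emph{draws}. Such a learner makes a bounded number of draws, each from a finite set. The distribution of a draw may depend on the outcomes of earlier draws and on the utility vectors received so far. The actions played, and the schedule of draws, are deterministic functions of the earlier outcomes alone. We generate the draws from independent uniform variables, which together form the learner's \emph{seed}.

Call two utility sequences $g,\tilde g$ \emph{$\gamma$-close} if $\|g^t-\tilde g^t\|_\infty\le\gamma$ for all $t$.

\begin{definition}[Leakage]\label{def:leak}
Fix the outcomes of the earlier draws, and let $p_g$ be the distribution of the next draw when the utility sequence is $g$. The draw has \emph{sensitivity} $\lambda$ if $p_g(z)\le e^{\lambda\gamma}p_{\tilde g}(z)$ for all outcomes $z$ and all $\gamma$-close $g,\tilde g$. The learner has \emph{leakage} at most $W$ if, along every sequence of outcomes, the squared sensitivities sum to at most $W$.
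\end{definition}

We will use three kinds of draws.
\begin{enumerate}
\item[(D1)] A draw whose distribution depends only on earlier outcomes has sensitivity $0$.
\item[(D2)] A noisy bit for $g^t(a)$, where $t$ and $a$ are determined by earlier outcomes, has sensitivity $1$. Indeed, each of its two probabilities is at least $1/3$ and changes by at most $\gamma/3$.
\item[(D3)] Suppose that, with the earlier outcomes fixed, each score $s(a)$ changes by at most $\Delta\gamma$ between $\gamma$-close sequences. Then a draw from $p(a)\propto e^{s(a)}$ has sensitivity $2\Delta$, since the numerator and the normalizer each change by a factor of at most $e^{\Delta\gamma}$. This is the exponential mechanism~\cite{MT07}.
\end{enumerate}

A learner $\cL$ with horizon $T$ defines a mediator $\cM_{\cL}$ as follows. Run one independent copy of $\cL$ for each player. In round $t$ the copies output a profile $a^t$, and the copy of player $i$ receives $g_i^t:=u_i(\cdot,a^t_{-i})$. At the end, pick $\tau\in[T]$ uniformly and recommend $a^\tau$.

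\begin{theorem}[Reduction]\label{thm:template}
Suppose that $\cL$ has leakage at most $B$ and is $(\alpha,\beta)$-accurate for $\Phi$. Then $\cM_{\cL}$ is $(\varepsilon,\delta)$-jointly differentially private. Moreover, for every $\gamma$-large game $u$, the distribution of $\cM_{\cL}(u)$ is an $(\alpha+2\sqrt\beta)$-approximate $\Phi$-equilibrium.
\end{theorem}

The proof, in Appendix~\ref{app:template}, shows that the draws of the other players have nearly the same joint distribution however player $j$ behaves. Comparing two types of $j$ gives privacy. For accuracy, we compare the real run with one in which $j$ always plays action $1$. In that run the opponents are independent of $j$'s seed, so the oblivious guarantee applies.

\section{Near-Optimal Private CCE}\label{sec:cce}

By Theorem~\ref{thm:template}, we need a learner with external regret $\widetilde O(\sqrt T)$ and leakage $\widetilde O(T)$. We construct it in Section~\ref{sec:learner} and bound its leakage in Section~\ref{sec:leak}. The omitted proofs are in Appendix~\ref{app:cce}.

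\subsection{Constructing the Learner}\label{sec:learner}

We define learners $\cL_0,\cL_1,\dots$ recursively, where $\cL_h$ has horizon $m^h$. The learner $\cL_0$ plays action $1$. For $h\ge1$, the learner $\cL_h$ cuts its horizon into $m$ blocks. In each block it competes with $m$ sampled \emph{candidates} and with a fresh copy of $\cL_{h-1}$. Write $\clip(z):=\min\{1,\max\{0,z\}\}$.

\begin{algo}[The learner $\cL_h$, $h\ge1$]\label{alg:main}
Let $L:=m^{h-1}$ and $\sigma:=2\sqrt{\Lambda L}$. Set $s(a):=0$ for all $a\in[k]$. For each of the $m$ consecutive blocks $I$ of $L$ rounds, do the following.
\begin{enumerate}
\item Draw candidates $c_1,\dots,c_m$ independently from $p(a)\propto e^{s(a)}$.
\item Start a fresh copy of $\cL_{h-1}$. Start a fresh instance of Hedge on the experts $\{0,1,\dots,m\}$, with rate $\sqrt{8\log(m+1)/L}$.
\item In each round $t\in I$:
\begin{enumerate}
\item Let $c^t_0$ be the action of the copy, and let $c^t_r:=c_r$ for $r\ge1$.
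\item Draw $r^t$ from the distribution of Hedge, and play $a^t:=c^t_{r^t}$.
\item On receiving $g^t$, pass it to the copy. For each $r$ draw a noisy bit $Y^t(r)$ for $g^t(c^t_r)$, and give the gain vector $Y^t$ to Hedge.
\end{enumerate}
\item Let $G(a):=\sum_{t\in I}g^t(a)$ and $G^*:=\max_{1\le r\le m}G(c_r)$. For all $a\in[k]$, set
\[
s(a)\leftarrow s(a)+\clip\left(\frac{G(a)-G^*}{\sigma}\right).
\]
\end{enumerate}
\end{algo}

An action gains score only if it beats every candidate. When the utilities are fixed in advance, such actions have little mass under $p$, so the total weight $\sum_a e^{s(a)}$ grows slowly. It follows that no action can beat the candidates by $\sigma$ in more than $3\Lambda=\sqrt m/2$ blocks. In those few blocks the copy of $\cL_{h-1}$ limits the regret. This gives the following bound.

\begin{proposition}[Regret]\label{prop:regret}
For every $h\ge0$ and every fixed utility sequence, with probability at least $1-m^he^{-\Lambda/2}$ the external regret of $\cL_h$ is at most
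\[
R_h:=120\,\Lambda^{3/2}\sqrt{m^h}.
\]
\end{proposition}

The argument needs a fixed sequence, because an adaptive adversary could identify the candidates and lower their utilities. This is why the accuracy part of Theorem~\ref{thm:template} is necessary for our purposes.

\subsection{Leakage of the Learner}\label{sec:leak}

The scores depend on all $k$ utilities, but they are never revealed. They affect play only through the candidates. A candidate has squared sensitivity $\widetilde O(L)$ and serves for $L$ rounds. Hence every level of the recursion contributes the same polylogarithmic leakage per round.

\begin{proposition}[Leakage]\label{prop:leak}
For $0\le h\le\Lambda$, the learner $\cL_h$ has leakage at most $5m^3\cdot m^h$.
\end{proposition}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:cce}]
If $B<5m^3$, then $\theta\Lambda^{11/2}=\Omega(1)$ and the trivial mediator suffices. Otherwise let $T=m^h$ be the largest power of $m$ with $5m^3T\le B$. Then $h\le\log B\le\Lambda$, so $\cL_h$ has leakage at most $B$ by Proposition~\ref{prop:leak}. By Proposition~\ref{prop:regret} and~\eqref{eq:numerics}, it is $(120\Lambda^{3/2}/\sqrt T,\,1/B)$-accurate for the constant maps. Since $T>B/(5m^4)$, Theorem~\ref{thm:template} gives a private mediator with error at most
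\[
\frac{120\sqrt5\,m^2\Lambda^{3/2}+2}{\sqrt B}=O(\theta\Lambda^{11/2}).
\]
It simulates $T\le B$ rounds. Each round takes $nk$ utility evaluations and $O(n(h+1)mk)$ further operations, so the mediator is efficient.
\end{proof}

\subsection{A Matching Lower Bound}

Theorem~\ref{thm:lower} uses two groups of players. Each \emph{holder} has a private sign and wants to play it. Each \emph{guesser} wants to match the sign of one Hadamard coefficient of the holders' actions. A typical coefficient has size $\sqrt n$, so a guesser can have about $\gamma\sqrt n$ at stake. If the error is much smaller than this, most guesses are right, and together they reveal too much about the private signs. The details are in Appendix~\ref{app:lower}.

\section{Improved Private CE}\label{sec:ce}

We turn to swap regret. Throughout this section, accuracy refers to the set of all maps $[k]\to[k]$. The three propositions below are proved in Appendix~\ref{app:ce}.

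\subsection{Swap Regret without Feedback}

The reduction of Blum and Mansour~\cite{BM07} keeps one learner per action, and weights its input by a stationary distribution. That distribution depends on the learner's own output. Its input is therefore adaptive even when the utilities are fixed, and Proposition~\ref{prop:regret} does not apply. We avoid this by arranging the learners in layers, so that information flows in one direction.

\begin{algo}[The layered learner]\label{alg:layers}
Let $L:=m^h$, $M:=\sqrt L=(6\Lambda)^h$ and $T:=kL$. Keep an independent copy of $\cL_h$ for each pair $(\ell,a)\in[M]\times[k]$. Replace a copy by a fresh one once it has been used $L$ times. In round $t\le T$:
\begin{enumerate}
\item Set $a^t_0:=1$. For $\ell=1,\dots,M$, let $a^t_\ell$ be the next action of the copy for $(\ell,a^t_{\ell-1})$.
\item Draw $J^t$ uniformly from $\{0,\dots,M-1\}$ and play $a^t_{J^t}$.
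\item Pass $g^t$ to the $M$ copies used in this round.
\end{enumerate}
\end{algo}

Each layer earns almost as much as the best swap applied to the layer before it. No layer earns more than $T$, so the swap regret of an average layer is small.

\begin{proposition}\label{prop:layers}
For $0\le h\le\Lambda$, Algorithm~\ref{alg:layers} has leakage at most $10m^3kL^{3/2}$. It is $(\alpha,\beta)$-accurate with $\alpha=243\Lambda^{3/2}/\sqrt L$ and $\beta=3kL^{3/2}e^{-\Lambda/2}$.
\end{proposition}

\subsection{Few Actions and Very Many Actions}

When $k$ is small, it is cheaper to draw a noisy bit for every action and to run the algorithm of~\cite{BM07} on the bits.

\begin{proposition}\label{prop:bm}
For every $T\ge1$ there is a learner with horizon $T$ and leakage at most $kT$ that is $(8\sqrt{k\Lambda/T},\,e^{-\Lambda})$-accurate.
\end{proposition}

When $k$ exceeds $B$, neither of these learners gives a useful bound. We then use the multi-scale algorithm of~\cite{DDFG24,PR24}, each of whose actions is a draw of type (D3).

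\begin{proposition}\label{prop:tree}
For every integer $1\le d\le\Lambda$ there is a learner with horizon and leakage at most $\Lambda^{11d}$ that is $(4/d,\,e^{-\Lambda})$-accurate.
\end{proposition}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:ce}]
We apply Theorem~\ref{thm:template} to each of the three learners, and use the mediator with the best bound. This choice depends only on public parameters. In each case, if the parameter required below does not exist, the claimed bound is $\Omega(1)$ and the trivial mediator attains it.

For the first bound, take the largest $L=m^h$ with $10m^3kL^{3/2}\le B$. Then $h\le\Lambda$ and $1/\sqrt L<m^{3/2}(10k/B)^{1/3}$. By~\eqref{eq:numerics}, the failure probability in Proposition~\ref{prop:layers} is at most $1/B$. The error is $O(\Lambda^{9/2}(k/B)^{1/3})=O(\Lambda^{9/2}(\theta\sqrt k)^{2/3})$.

For the second, take $T=\lfloor B/k\rfloor\ge1$ in Proposition~\ref{prop:bm}. The error is $O(k\sqrt{\Lambda/B})=O(\theta k\sqrt\Lambda)$.

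For the third, take $d=\lfloor\log B/(11\log\Lambda)\rfloor\ge1$ in Proposition~\ref{prop:tree}. Then $d\le\Lambda$, and the error is at most $4/d+2e^{-\Lambda/2}=O(\log\Lambda/\log(1/\theta))$.

All three learners run for at most $B$ rounds, each taking time polynomial in $k$ and $B$.
\end{proof}

\section{Conclusions}

We determined the optimal error of jointly private CCE in large games, up to polylogarithmic factors and for small constant $\varepsilon$. It is attained by an efficient mediator that allows arbitrary types. The key step was to show that privacy reduces self-play to learning against an oblivious adversary. We made no attempt to optimize the logarithmic factors, and our lower bound does not address the dependence on $\varepsilon$.

For CE a gap remains between Theorems~\ref{thm:lower} and~\ref{thm:ce}. We do not know whether error $\widetilde O(\gamma\sqrt n/\varepsilon)$ is possible for CE with arbitrary types, even without a limit on running time.

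\appendix

\section{Omitted Proofs}

We use two standard facts (see~\cite[Appendix A]{CL06}). \emph{Hoeffding's lemma} states that if $X$ lies in an interval of length $b$, then $\E e^{\eta X}\le\exp(\eta\E X+\eta^2b^2/8)$ for all real $\eta$. The \emph{Azuma--Hoeffding inequality} concerns a sum of $L$ martingale differences, each lying in a predictable interval of length $b$. It states that the sum exceeds $b\sqrt{\Lambda L/2}$ with probability at most $e^{-\Lambda}$.

\subsection{Proofs from Section 2}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
Let $Z_t:=\sum_r\exp(\eta\sum_{\tau\le t}y^\tau(r))$. Hoeffding's lemma gives $\log(Z_t/Z_{t-1})\le\eta\langle x^t,y^t\rangle+\eta^2b_t^2/8$. Sum over $t$, and use $Z_0=N$ and $\log Z_L\ge\eta\sum_ty^t(r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
Let
\[
X_t:=v^t(\phi(r^t))-v^t(r^t)-3\sum_rx^t(r)\big(Y^t(\phi(r))-Y^t(r)\big).
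\]
Since $\E[3Y^t(r)]=1+v^t(r)$, the variable $X_t$ has mean zero given the earlier rounds. It lies in $[-4,4]$. Apply the Azuma--Hoeffding inequality with $b=8$.
\end{proof}

\subsection{Proofs from Section 3}\label{app:template}

We start with a composition lemma. It is a known consequence of concentrated differential privacy with adaptively chosen parameters~\cite{BS16,FZ21}, and we include the short proof.

\begin{lemma}\label{lem:comp}
Let $P$ and $Q$ be the distributions of two random root-to-leaf paths in a finite tree. Suppose that at each internal node $v$ their transition probabilities satisfy $e^{-\varepsilon_v}q_v\le p_v\le e^{\varepsilon_v}q_v$. Suppose also that along every path
\[
\sum_v\varepsilon_v^2\le V:=\frac{\varepsilon^2}{4\log(e/\delta)} .
\]
Then every set $E$ of paths satisfies
\[
\text{\rm(i)}\ \ P(E)\le e^\varepsilon Q(E)+\delta,\qquad\qquad\text{\rm(ii)}\ \ P(E)\le2\sqrt{Q(E)} .
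\]
\end{lemma}

\begin{proof}
At a node $v$ let $X_v:=\log(p_v(z)/q_v(z))$ with $z\sim p_v$. Then $|X_v|\le\varepsilon_v$, so Hoeffding's lemma gives $\E e^{\eta X_v}\le\exp(\eta\E X_v+\eta^2\varepsilon_v^2/2)$. For $\eta=-1$ the left side equals $1$, because $p_v$ and $q_v$ have the same support. Hence $\E X_v\le\varepsilon_v^2/2$, and for $\eta>0$ we get $\E e^{\eta X_v}\le\exp(\eta(\eta+1)\varepsilon_v^2/2)$. The running product of $\exp(\eta X_v-\eta(\eta+1)\varepsilon_v^2/2)$ along the path is therefore a supermartingale under $P$. It follows that
\begin{equation}\label{eq:renyi}
\E_P\big[(P/Q)^\eta\big]\le e^{\eta(\eta+1)V/2}\qquad\text{for all }\eta>0.
\end{equation}
For (i), take $\eta=2\log(e/\delta)/\varepsilon\ge1$. By Markov's inequality, the event $P/Q>e^\varepsilon$ has $P$-probability at most $\exp(\eta^2V-\eta\varepsilon)=\delta/e$. Outside this event $P\le e^\varepsilon Q$.

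For (ii), take $\eta=1$ in~\eqref{eq:renyi}. Then $\E_Q[(P/Q)^2]\le e^V\le4$. By the Cauchy--Schwarz inequality, $P(E)=\E_Q[(P/Q)\mathbf 1_E]\le2\sqrt{Q(E)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
Fix a player $j$ and the types of the other players. A \emph{policy} for $j$ is a deterministic rule that chooses $a^t_j$ from $a^1_{-j},\dots,a^{t-1}_{-j}$. A type $u_j$ and a seed $\omega$ for $j$'s copy of $\cL$ determine a policy $\pi(u_j,\omega)$.

Let $Z$ be the list of outcomes of all draws of the players $i\ne j$. We order it by the number of utility vectors received before the draw, and then by player. Since each schedule of draws depends only on earlier outcomes, the possible lists are the paths of a tree that does not depend on $j$'s behavior. The sequence $a^1_{-j},\dots,a^T_{-j}$ is a fixed function of $Z$. Let $P_\pi$ be the distribution of $Z$ when $j$ follows the policy $\pi$.

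\emph{Step 1: any two policies give close distributions.}
Fix policies $\pi,\pi'$ and a prefix of $Z$. The prefix determines the actions of the players other than $j$ in all completed rounds. So under $\pi$ and $\pi'$ the profiles in those rounds differ at most in coordinate $j$. The game is $\gamma$-large, and hence the two utility sequences received so far by any $i\ne j$ are $\gamma$-close. If the next draw has sensitivity $\lambda$, its two distributions are therefore within a factor $e^{\lambda\gamma}$ of each other. Along any path, the quantities $(\lambda\gamma)^2$ sum to at most $(n-1)\gamma^2B\le V$. Thus Lemma~\ref{lem:comp} applies to $P_\pi$ and $P_{\pi'}$.

\emph{Step 2: privacy.}
Let $u_j,u_j'$ be two types. For fixed $\tau$, the event $a^\tau_{-j}\in S$ is a set of paths. Apply Lemma~\ref{lem:comp}(i) to the policies $\pi(u_j,\omega)$ and $\pi(u'_j,\omega)$. Then average over $\omega$ and $\tau$, which are independent of the other players' seeds.

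\emph{Step 3: accuracy.}
Fix $u_j$ and $\phi\in\Phi$. Each path $Z$ determines a utility sequence $g(Z):=(u_j(\cdot,a^t_{-j}))_{t\le T}$. Let $E_\omega$ be the set of paths $Z$ such that $\cL$, run with seed $\omega$ on the sequence $g(Z)$, has $\Reg(\phi)>\alpha T$. In the real dynamics with seed $\omega$, the copy of player $j$ performs exactly this run. Writing $\Reg_j$ for its regret, we have
\[
\Pr[\Reg_j(\phi)>\alpha T]=\E_\omega\big[P_{\pi(u_j,\omega)}(E_\omega)\big].
\]
Let $Q$ be the distribution of $Z$ under the policy that always plays action $1$. It does not depend on $\omega$. For each fixed $Z$, oblivious accuracy gives $\Pr_\omega[Z\in E_\omega]\le\beta$. Hence $\E_\omega[Q(E_\omega)]\le\beta$. By Lemma~\ref{lem:comp}(ii) and Jensen's inequality,
\[
\Pr[\Reg_j(\phi)>\alpha T]\le2\,\E_\omega\sqrt{Q(E_\omega)}\le2\sqrt\beta .
\]
Since $\Reg_j(\phi)\le T$ always, and $\tau$ is uniform,
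\[
\E\big[u_j(\phi(a^\tau_j),a^\tau_{-j})-u_j(a^\tau)\big]=\frac{\E[\Reg_j(\phi)]}{T}\le\alpha+2\sqrt\beta.\qedhere
\]
\end{proof}

\subsection{Proofs from Sections 4.1 and 4.2}\label{app:cce}

\begin{proof}[Proof of Proposition~\ref{prop:regret}]
Let $f_h$ be the supremum, over fixed utility sequences, of the probability that $\cL_h$ has external regret above $R_h$. Clearly $f_0=0$. Let $h\ge1$ and fix a utility sequence. Call a block $I$ \emph{good} if the following three conditions hold.
\begin{enumerate}
\item[(G1)] The copy of $\cL_{h-1}$ has external regret at most $R_{h-1}$ on $I$.
\item[(G2)] $\sum_{t\in I}\big(g^t(c^t_r)-g^t(a^t)\big)\le8\sqrt{\Lambda L}$ for every $r\in\{0,\dots,m\}$.
\item[(G3)] $p(\{a:G(a)>G^*\})\le\Lambda/m$, where $p$ is the distribution from which the candidates of $I$ were drawn.
\end{enumerate}

\emph{Each block is likely to be good.}
Condition on the earlier blocks. Condition (G1) fails with probability at most $f_{h-1}$.

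For (G2), condition also on the candidates and on the seed of the copy. The values $v^t(r):=g^t(c^t_r)$ are then fixed. Apply Lemma~\ref{lem:bits} with the constant map $r$, and bound the regret of Hedge on the bits by Lemma~\ref{lem:hedge}. Since $\log(m+1)\le\Lambda$, the sum in (G2) is at most $(3/\sqrt2+\sqrt{32})\sqrt{\Lambda L}\le8\sqrt{\Lambda L}$, except with probability $e^{-\Lambda}$. So (G2) fails with probability at most $(m+1)e^{-\Lambda}$.

For (G3), note that $G$ is fixed before the candidates are drawn. List the actions in nonincreasing order of $G$. Let $A$ be the shortest prefix of the list with $p(A)\ge\Lambda/m$. The probability that no candidate lies in $A$ is at most $(1-\Lambda/m)^m\le e^{-\Lambda}$. If some candidate lies in $A$, then every action with $G(a)>G^*$ comes strictly before it in the list. These actions lie in a proper prefix of $A$, so their mass is less than $\Lambda/m$.

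Altogether, all $m$ blocks are good except with probability at most $mf_{h-1}+m(m+2)e^{-\Lambda}$.

\emph{If all blocks are good, the regret is at most $R_h$.}
Let $\Psi:=\sum_ae^{s(a)}$, which is initially $k$. In a block, only actions with $G(a)>G^*$ gain score, and each gains at most $1$. By (G3), the block multiplies $\Psi$ by at most $1+(e-1)\Lambda/m\le e^{2\Lambda/m}$. At the end $\Psi\le ke^{2\Lambda}\le e^{3\Lambda}$, so every score is at most $3\Lambda$.

Fix an action $a$. Call a block \emph{exceptional} if $G(a)>G^*+\sigma$ in that block. Each exceptional block adds $1$ to $s(a)$, and scores never decrease. So there are at most $3\Lambda=\sqrt m/2$ exceptional blocks. In an exceptional block, (G1) and (G2) with $r=0$ bound the regret against $a$ by $R_{h-1}+8\sqrt{\Lambda L}$. In any other block, (G2) for the best candidate bounds it by $\sigma+8\sqrt{\Lambda L}=10\sqrt{\Lambda L}$. Using $\sqrt m=6\Lambda$, the total is at most
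\[
\frac{\sqrt m}2R_{h-1}+10m\sqrt{\Lambda L}=\frac{R_h}2+60\Lambda^{3/2}\sqrt{mL}=R_h .
\]

We conclude that $f_h\le mf_{h-1}+m(m+2)e^{-\Lambda}$. By induction and~\eqref{eq:numerics},
\[
f_h\le(m+2)e^{-\Lambda}(m+m^2+\dots+m^h)\le2(m+2)m^he^{-\Lambda}\le m^he^{-\Lambda/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leak}]
The draws of $\cL_h$ are the candidates, the indices $r^t$, the noisy bits, and the draws of the copies of $\cL_{h-1}$. The actions are functions of their outcomes, as Section~\ref{sec:template} requires. Let $W_h$ be the leakage of $\cL_h$, so that $W_0=0$.

The distribution of $r^t$ depends only on earlier bits, so it has sensitivity $0$ by (D1). A block contains $(m+1)L$ noisy bits, each of sensitivity $1$ by (D2).

Now consider a candidate, and fix all earlier outcomes. In particular, the candidates of the earlier blocks are fixed. Between $\gamma$-close sequences, the values $G(a)$ and $G^*$ of an earlier block each change by at most $\gamma L$. Since $\clip$ is $1$-Lipschitz, the contribution of that block to $s(a)$ changes by at most $2\gamma L/\sigma=\gamma\sqrt{L/\Lambda}$. There are fewer than $m$ earlier blocks. By (D3), the candidate has sensitivity $2m\sqrt{L/\Lambda}$.

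One block therefore contributes at most $W_{h-1}+(m+1)L+4m^3L/\Lambda$ to the leakage. Summing over the $m$ blocks and dividing by $m^h=mL$ gives
\[
\frac{W_h}{m^h}\le\frac{W_{h-1}}{m^{h-1}}+(m+1)+\frac{4m^3}\Lambda\le\frac{W_{h-1}}{m^{h-1}}+\frac{5m^3}{\Lambda}.
\]
Hence $W_h/m^h\le5m^3h/\Lambda\le5m^3$.
\end{proof}

\subsection{Proofs from Section 4.4}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s$ be the largest power of two with $2s\le n$, so that $s>n/4$. Let $h_1,\dots,h_s\in\{\pm1/\sqrt s\}^s$ be the orthonormal rows of a normalized Hadamard matrix. Put $\kappa:=\min\{\gamma\sqrt s,1\}$ and $\psi(z):=\min\{1,\max\{-1,z\}\}$. We read action $1$ as the sign $+1$, and every other action as $-1$.

\emph{The games.}
For $x\in\{\pm1\}^s$ define a game with $s$ holders and $s$ guessers. Write $a,b\in\{\pm1\}^s$ for the signs played by the two groups. Holder $j$ has utility $\mathbf 1[a_j=x_j]$. Guesser $i$ has utility
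\[
\tfrac12+\tfrac12\,b_i\,\psi\big(\kappa\langle h_i,a\rangle\big).
\]
All remaining players have utility $0$. A holder changes a guesser's utility by at most $\kappa/\sqrt s\le\gamma$, so the game is $\gamma$-large. Changing $x_j$ changes only the type of holder $j$.

Draw $x$ uniformly and run the mediator. Let $y_i:=\langle h_i,x\rangle$ and $z_i:=\langle h_i,a\rangle$. Below, $\E$ also averages over a uniform $i\in[s]$, and $\sgn(0):=1$. We bound $\E[b_iy_i]$ from both sides.

\emph{Accuracy makes $\E[b_iy_i]$ large.}
For every $x$, holder $j$ can deviate to $x_j$, so $\Pr[a_j\ne x_j]\le\alpha$. By orthonormality, $\E(z_i-y_i)^2=\E\|a-x\|_2^2/s\le4\alpha$. Hence $\E|z_i-y_i|\le2\sqrt\alpha$.

For every $x$, guesser $i$ can deviate to the fixed sign $\sgn(y_i)$. So $\E[(\sgn(y_i)-b_i)\psi(\kappa z_i)]\le2\alpha$. Since $\psi$ is $1$-Lipschitz,
\[
\E\big[(\sgn(y_i)-b_i)\psi(\kappa y_i)\big]\le2\alpha+4\kappa\sqrt\alpha .
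\]
Let $F$ be the event $b_i\ne\sgn(y_i)$. The left side equals $2\E[\mathbf 1_F|\psi(\kappa y_i)|]$, and $|\psi(\kappa y)|\ge\kappa\min\{|y|,1\}$. Therefore
\[
\E\big[\mathbf 1_F\min\{|y_i|,1\}\big]\le\zeta:=\alpha/\kappa+2\sqrt\alpha .
\]
We have $\E y_i^2=1$ and $\E y_i^4\le3$, so H\"older's inequality gives $\E|y_i|\ge1/\sqrt3$. Split $\E[\mathbf 1_F|y_i|]$ according to whether $|y_i|\le1$. The first part is at most $\zeta$. The second is at most $\sqrt\zeta$ by the Cauchy--Schwarz inequality, since $\Pr[F,\,|y_i|>1]\le\zeta$. Thus
\begin{equation}\label{eq:low}
\E[b_iy_i]=\E|y_i|-2\,\E[\mathbf 1_F|y_i|]\ge\frac1{\sqrt3}-2\zeta-2\sqrt\zeta .
\end{equation}

\emph{Privacy makes $\E[b_iy_i]$ small.}
Let $w:=\sum_ib_ih_i$, so that $\|w\|_2^2=s$, and let $\xi_j:=\E[x_j\mid b]$. The quantity $\E|\xi_j|$ is the total variation distance between the distributions of $b$ given $x_j=1$ and given $x_j=-1$. Joint privacy for holder $j$, averaged over the other coordinates of $x$, bounds it by $1-e^{-\varepsilon}+\delta\le1/4$. Since $|\xi_j|\le1$, also $\E\xi_j^2\le1/4$. Hence
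\begin{equation}\label{eq:up}
\E[b_iy_i]=\frac1s\E\langle w,x\rangle=\frac1s\E\langle w,\xi\rangle\le\Big(\frac1s\sum_j\E\xi_j^2\Big)^{1/2}\le\frac12 .
\end{equation}

Together, \eqref{eq:low} and~\eqref{eq:up} force $\zeta\ge10^{-3}$. Since $\kappa\le1$, we have $\zeta\le\alpha/\kappa+2\sqrt{\alpha/\kappa}$, and so $\alpha\ge10^{-7}\kappa$. Finally, $\kappa\ge\frac12\min\{\gamma\sqrt n,1\}$.
\end{proof}

\subsection{Proofs from Section 5}\label{app:ce}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Fix a layer $\ell$, and let $T_a$ be the number of rounds with $a^t_{\ell-1}=a$. The layer uses $\sum_a\lceil T_a/L\rceil\le T/L+k=2k$ copies of $\cL_h$. A copy makes no draws before it is first used.

The assignment of rounds to copies is determined by the outcomes of earlier draws. With those outcomes fixed, $\gamma$-close sequences give $\gamma$-close inputs to every copy. The draws $J^t$ have sensitivity $0$. By Proposition~\ref{prop:leak}, the leakage is at most $2kM\cdot5m^3L=10m^3kL^{3/2}$.

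Now fix a utility sequence and a map $\phi$. Condition on the seeds of layers $1,\dots,\ell-1$. The whole sequence $(a^t_{\ell-1})_{t\le T}$ is then fixed, because those layers receive nothing from later layers or from the $J^t$. So every copy in layer $\ell$ receives a fixed sequence. If a copy is used fewer than $L$ times, pad its sequence with zero vectors, which does not change its regret.

By Proposition~\ref{prop:regret} and a union bound, all copies in all layers have external regret at most $R_h$, except with probability $2kMLe^{-\Lambda/2}$. Assume this event. Let $U_\ell:=\sum_tg^t(a^t_\ell)\in[0,T]$. Comparing each copy for $(\ell,a)$ with the action $\phi(a)$ gives
\[
\sum_{t=1}^Tg^t(\phi(a^t_{\ell-1}))\le U_\ell+2kR_h\qquad\text{for all }\ell\in[M].
\]
Subtract $U_{\ell-1}$ and average over $\ell$. The right side telescopes:
\[
\frac1M\sum_{\ell=0}^{M-1}\sum_{t=1}^T\big(g^t(\phi(a^t_\ell))-g^t(a^t_\ell)\big)\le\frac{U_M-U_0}M+2kR_h\le\frac{1+240\Lambda^{3/2}}{\sqrt L}\,T .
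\]
Given all the layers, $\Reg(\phi)$ is a sum of $T$ independent variables in $[-1,1]$, and its mean is the left side. It exceeds its mean by more than $\sqrt{2\Lambda T}\le T\sqrt{2\Lambda/L}$ with probability at most $e^{-\Lambda}$. The claim follows, since $1+240\Lambda^{3/2}+\sqrt{2\Lambda}\le243\Lambda^{3/2}$ and $2kMLe^{-\Lambda/2}+e^{-\Lambda}\le3kL^{3/2}e^{-\Lambda/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bm}]
For each $a\in[k]$ keep an instance of Hedge on $[k]$ with rate $\eta=\sqrt{8k\log(k)/T}$, and let $q^t_a$ be its distribution in round $t$. Let $x^t$ be the distribution satisfying $x^t=\sum_ax^t(a)q^t_a$. It is unique because all entries of the $q^t_a$ are positive. Play $a^t\sim x^t$. Then draw a noisy bit $Y^t(a)$ for every $g^t(a)$, and give instance $a$ the gain vector $x^t(a)Y^t$. By (D1) and (D2), the leakage is at most $kT$.

Fix $\phi$. The choice of $x^t$ gives $\sum_ax^t(a)\langle q^t_a,Y^t\rangle=\langle x^t,Y^t\rangle$. Apply Lemma~\ref{lem:hedge} to instance $a$, with expert $\phi(a)$ and $b_t=x^t(a)$, and sum over $a$. Since $\sum_ax^t(a)^2\le1$,
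\[
\sum_{t=1}^T\sum_ax^t(a)\big(Y^t(\phi(a))-Y^t(a)\big)\le\frac{k\log k}\eta+\frac{\eta T}8=\sqrt{kT\log(k)/2}.
\]
By Lemma~\ref{lem:bits}, $\Reg(\phi)\le8\sqrt{k\Lambda T}$ with probability at least $1-e^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
The algorithm and its regret analysis are those of~\cite{DDFG24,PR24}. Let $M:=d^2\Lambda\le\Lambda^3$ and $T:=M^d$. For $0\le j\le d$, cut $[T]$ into consecutive \emph{$j$-intervals} of length $M^j$. At level $j\in[d]$, run a fresh instance of Hedge on $[k]$ in each $j$-interval, with rate $\eta=\sqrt{8\log(k)/M}$. The instance makes one step per $(j-1)$-interval, and its gain vector is the average of $g^t$ over that interval. Let $x^t_j$ be the distribution of level $j$ in round $t$. The learner draws $j\in[d]$ uniformly and plays $a^t\sim x^t_j$.

By (D3), the draw of $a^t$ has sensitivity $2\eta M$, whose square is $32M\log k\le32M^2$. So both the horizon and the leakage are at most $32M^{d+2}\le\Lambda^{3d+8}\le\Lambda^{11d}$.

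Fix a utility sequence and a map $\phi$. Let $O_j:=\sum_I\max_a\sum_{t\in I}g^t(a)\in[0,T]$, where $I$ ranges over the $j$-intervals. The distribution $x^t_j$ is constant on each $(j-1)$-interval, so
\[
\sum_t\sum_ax^t_j(a)\,g^t(\phi(a))\le O_{j-1}.
\]
By Lemma~\ref{lem:hedge},
\[
\sum_t\langle x^t_j,g^t\rangle\ge O_j-T\sqrt{\log(k)/(2M)}\ge O_j-T/d .
\]
Averaging over $j$ gives $\E[\Reg(\phi)]\le(O_0-O_d)/d+T/d\le2T/d$. For a fixed utility sequence the actions $a^t$ are independent. So $\Reg(\phi)$ exceeds its mean by more than $\sqrt{2\Lambda T}$ with probability at most $e^{-\Lambda}$. Since $T\ge d^2\Lambda$, we have $\sqrt{2\Lambda T}\le2T/d$, which completes the proof.
\end{proof}

\end{document}
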